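\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand\A{\mathrm{A}} \newcommand\Sy{\mathrm{S}} \newcommand\M{\mathrm{M}}
\newcommand\K{\mathsf{K}} \newcommand\bbF{\mathbb{F}}
\newcommand\AGL{\mathrm{AGL}} \newcommand\GL{\mathrm{GL}} \newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}} \newcommand\PSL{\mathrm{PSL}} \newcommand\PSU{\mathrm{PSU}}
\newcommand\PSp{\mathrm{PSp}} \newcommand\Sp{\mathrm{Sp}} \newcommand\POm{\mathrm{P\Omega}}
\newcommand\PGaL{\mathrm{P\Gamma L}} \newcommand\PSiL{\mathrm{P\Sigma L}} \newcommand\GaL{\mathrm{\Gamma L}}
\newcommand\Aut{\mathrm{Aut}} \newcommand\Soc{\mathrm{Soc}} \newcommand\val{\mathsf{Val}}
\newcommand\Cen{\mathbf{C}} \newcommand\Nor{\mathbf{N}} \newcommand\Z{\mathbf{Z}} \newcommand\Op{\mathbf{O}}
\newcommand\Ga{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
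\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[2-Arc-transitive alternating Cayley graphs]
{A short proof of the characterization of 2-arc-transitive Cayley graphs on alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan, Xia and Yin characterized the groups $G$ that act $2$-arc-transitively on a connected graph and contain a nonnormal regular subgroup $H\cong\mathrm{A}_n$. We give a short proof of their theorem which, starting from the known factorizations of simple groups with an alternating factor, needs no machine computation. The proof also sharpens the theorem: the normal closure of $H$ in $G$ is always simple, and it is $\mathrm{A}_{n+1}$ or $\mathrm{A}_{n+2}$ unless the graph is complete.
\end{abstract}

\maketitle

\section{Introduction}

Groups are finite in this paper, and graphs are finite, undirected and simple. A \emph{$2$-arc} of a graph $\Ga$ is a triple $(\alpha,\beta,\gamma)$ of distinct vertices with $\beta$ adjacent to both $\alpha$ and $\gamma$. For $G\le\Aut(\Ga)$, we call $\Ga$ \emph{$(G,2)$-arc-transitive} if $G$ is transitive on the vertices and on the $2$-arcs. We call $\Ga$ a \emph{Cayley graph} on a subgroup $H$ of $\Aut(\Ga)$ if $H$ is regular on the vertices. If $M\trianglelefteq G$, then the \emph{quotient graph} $\Ga_M$ has the $M$-orbits as vertices, two of them being adjacent when some edge of $\Ga$ joins them. When the valencies $\val(\Ga)$ and $\val(\Ga_M)$ agree, $\Ga$ is a \emph{normal cover} of $\Ga_M$.

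The basic question about a Cayley graph on a simple group $H$ is how $H$ can fail to be normal in a larger group of automorphisms. Fang, Praeger and Wang~\cite{FPW} described the general shape of such groups. For arc-transitive graphs of small or prime valency much more is known, see for example \cite{DF,DFZ,LL,XFWX}, and a typical conclusion is that $H$ lies in a simple normal subgroup. Li, Wang and Xia~\cite{LWX} studied Cayley graphs on arbitrary simple groups in the course of their classification of exact factorizations. For alternating groups and arbitrary valency, Pan, Xia and Yin proved the following.

\begin{theorem}[{\cite[Theorem~1.1]{PXY}}]\label{th:PXY}
Let $\Ga$ be a connected $(G,2)$-arc-transitive graph with a vertex $\alpha$. Assume that $G$ has a subgroup $H\cong\A_n$, $n\ge5$, which is regular on the vertices and is not normal in $G$. Then we are in one of the following cases.
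\begin{enumerate}[\rm (a)]
\item $\Soc(G)=\A_{n+1}$, and $\Soc(G)_\alpha$ is regular on $n+1$ points.
\item $H<N\trianglelefteq G$ for some $N\cong\A_{n+2}$. The group $N_\alpha$ is sharply $2$-transitive on $n+2$ points and is faithful on the neighbours of $\alpha$, the graph $\Ga$ is $(N,2)$-arc-transitive, and $\val(\Ga)=n+2$ is a prime power.
\item $\Ga=\K_m$ with $m=n!/2$. Either $(\Soc(G),\Soc(G)_\alpha)=(\A_m,\A_{m-1})$, or $n=5$ and $(G,G_\alpha)=(\PGL_2(59),\AGL_1(59))$.
\item For some maximal intransitive normal subgroup $M\ne1$ of $G$, the group $G/M$ is almost simple, $\Ga_M$ is $(G/M,2)$-arc-transitive and $\Ga$ is a normal cover of $\Ga_M$. With $T=\Soc(G/M)$ and $v$ a vertex of $\Ga_M$, one of the following holds:
\begin{enumerate}[\rm (d.1)]
\item $T=\A_n$, $n\ge16$ is a power of $2$, and $|T:T_v|$ is odd;
\item $T=\A_{n+1}$, and $T_v$ is transitive on $n+1$ points;
\item $(\Ga_M,T,T_v)=(\K_m,\A_m,\A_{m-1})$, where $\A_n$ has a subgroup of index $m$.
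\end{enumerate}
\end{enumerate}
\end{theorem}

(In the arXiv version of \cite{PXY}, the group $\AGL_1(59)$ in (c) is misprinted as $\AGL_1(11)$.) We shall prove a sharper statement.

\begin{theorem}\label{th:main}
Under the hypotheses of Theorem~$\ref{th:PXY}$, let $N$ be the normal closure of $H$ in $G$, and let $M$ be a maximal intransitive normal subgroup of $G$. Then $N$ is simple, $M=\Cen_G(N)$, and $G/M$ is almost simple with socle $NM/M\cong N$. The graph $\Ga_M$ is $(G/M,2)$-arc-transitive, and $\Ga$ is a normal cover of it. Moreover, one of the following holds:
\begin{enumerate}[\rm (a)]
\item $N\cong\A_{n+1}$, and $N_\alpha$ is regular on $n+1$ points;
\item $N$ is as in part {\rm(b)} of Theorem~$\ref{th:PXY}$;
\item $\Ga$ and $G$ are as in part {\rm(c)} of Theorem~$\ref{th:PXY}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:PXY} follows at once. Indeed, part~(a) of Theorem~\ref{th:main} gives part~(a) of Theorem~\ref{th:PXY} if $M=1$. If $M\ne1$ it gives part~(d.2), because the stabilizer in $\Soc(G/M)$ of the vertex $\alpha^M$ contains the image of $N_\alpha$. In particular, parts (d.1) and (d.3) may be deleted.

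Like the proof in \cite{PXY}, ours starts from Praeger's normal quotients~\cite{Praeger} and Xia's list of factorizations with an alternating factor~\cite{Xia}. The latter depends on the classification of finite simple groups and was obtained partly by computer. Pan, Xia and Yin go on to analyse every possible quotient graph $\Ga_M$, and then its covers. This takes many {\sc Magma} computations, a long study of affine $2$-transitive stabilizers based on a theorem of Weiss, a bound on the orders of $2$-transitive groups, and earlier results on covers of complete graphs and on valencies $3$, $4$ and $5$. None of these is needed here.

The saving comes from studying $N$ instead of $\Ga_M$. We show first that $N$ is quasisimple. Since $H$ is regular, the two factors of the resulting factorization of $N/\Z(N)$ meet in a group of order $|\Z(N)|$, and this order divides that of a Schur multiplier. Almost all of the exceptional factorizations in Xia's list fail this test, and the remaining stabilizers are small enough to be treated by hand.

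Some of the tools are borrowed. Playing $|M|$ against the degrees of the modular representations of $H$ goes back at least to \cite{FPW}, and is used in \cite{DFZ,PXY}. The use of the double cover of an alternating group comes from \cite{DFZ}, by way of \cite{PXY}. Lemma~\ref{lem:k3} follows \cite{PXY} in examining the normalizer of an arc stabilizer. Case~(d.1), which we remove in Lemma~\ref{lem:TneY}, could also be approached through the work of Li, Li and Lu~\cite{LLL} on graphs of odd order.

Section~\ref{sec:pre} collects the results that we quote. In Section~\ref{sec:closure} we show that $N$ is quasisimple, and in Section~\ref{sec:proof} we complete the proof of Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:pre}

Our notation for groups follows \cite{Atlas}. The largest normal $p$-subgroup of a group $A$ is $\Op_p(A)$, and $|A|_p$ is the order of a Sylow $p$-subgroup. We write $\Ga(\alpha)$ for the set of neighbours of a vertex $\alpha$. If $\Ga$ is $(G,2)$-arc-transitive, then $G_\alpha$ is $2$-transitive on $\Ga(\alpha)$.

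\subsection{$2$-arc-transitive graphs}

A permutation group is \emph{quasiprimitive} if each of its nontrivial normal subgroups is transitive.

\begin{theorem}[{\cite[Theorems~4.1 and~2]{Praeger}}]\label{th:Praeger}
Let $\Ga$ be a connected $(G,2)$-arc-transitive graph.
\begin{enumerate}[\rm (a)]
\item If $M\trianglelefteq G$ has more than two orbits on the vertices, then $M$ is semiregular, $\Ga_M$ is $(G/M,2)$-arc-transitive, and $\Ga$ is a normal cover of $\Ga_M$.
\item If $G$ is quasiprimitive on the vertices, then it is of affine, almost simple, twisted wreath or product action type. In particular, it is not of diagonal type.
\end{enumerate}
\end{theorem}

Everything else that we need about graphs is in the next elementary lemma.

\begin{lemma}\label{lem:local}
Let $\Ga$ be a connected $(G,2)$-arc-transitive graph with an edge $\{\alpha,\beta\}$.
\begin{enumerate}[\rm (a)]
\item Let $N\trianglelefteq G$ be vertex-transitive with $N_\alpha\ne1$. Then $N_\alpha$ is transitive on $\Ga(\alpha)$, so some $g\in N$ interchanges $\alpha$ and $\beta$. For any such $g$ we have $N=\langle N_\alpha,g\rangle$, and $g$ normalizes no nontrivial normal subgroup of $G_\alpha$.
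\item If a normal $p$-subgroup $U$ of $G_\alpha$ acts nontrivially on $\Ga(\alpha)$, then the induced group $U^{\Ga(\alpha)}$ is regular, and its nonidentity elements are all conjugate under $G_\alpha$.
\item If an element of order $3$ in $G$ maps some vertex to one of its neighbours, then $\Ga$ is complete.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The normal subgroup $N_\alpha$ of $G_\alpha$ is either transitive or trivial on $\Ga(\alpha)$. In the second case adjacent vertices have the same stabilizer in $N$, and connectivity gives $N_\alpha=1$. So $N$ is arc-transitive and $g$ exists. The orbit of $\alpha$ under $\langle N_\alpha,g\rangle$ contains all neighbours of each of its members, so this group is vertex-transitive. Hence $N=\langle N_\alpha,g\rangle$ and $G=\langle G_\alpha,g\rangle$. A normal subgroup of $G_\alpha$ normalized by $g$ is thus normal in $G$, and so fixes every vertex.

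(b) The centre of $U^{\Ga(\alpha)}$ is a nontrivial abelian normal subgroup of a $2$-transitive group. It is therefore regular and self-centralizing, so it equals $U^{\Ga(\alpha)}$. The action of $G_{\alpha\beta}$ on its nonidentity elements is equivalent to the transitive action on $\Ga(\alpha)\setminus\{\beta\}$.

(c) The orbit of that vertex under the element is a triangle. Hence the ends of every $2$-arc are adjacent, and the connected graph $\Ga$ is complete.
\end{proof}

\subsection{Factorizations with an alternating factor}

\begin{theorem}[{\cite[Theorems~1.1 and~1.3]{Xia}}]\label{th:Xia}
Let $Y\cong\A_n$ with $n\ge5$.
\begin{enumerate}[\rm (a)]
\item Let $T=YK$ be a simple group, with $Y$ and $K$ proper subgroups. Then one of the following holds:
\begin{enumerate}[\rm ({a}.1)]
\item $T=\A_{n+k}$ with $1\le k\le5$, and $K$ is $k$-transitive on $n+k$ points;
\item $T=\A_m$ and $K=\A_{m-1}$, where $\A_n$ has a subgroup of index $m$;
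\item $(T,n,K)$ appears in Table~$\ref{tab}$.
\end{enumerate}
\item Let $X$ be a quasiprimitive group in which $Y$ is a transitive subgroup. Then $X$ is almost simple with $Y\le\Soc(X)$, or $X$ is of diagonal type with socle $\A_n\times\A_n$, or $n=6$ and $\A_6\times\A_6\le X\le\Sy_6\wr\Sy_2$ in product action on $36$ points.
\end{enumerate}
\end{theorem}

Table~\ref{tab} is Xia's table, as reproduced in \cite{PXY}, with two columns added. The number $s$ is the order of the Schur multiplier of $T$, see \cite{Atlas}, and
\[
r=|Y\cap K|=\frac{n!\,|K|}{2\,|T|}.
\]
The values of $r$ in a row correspond in order to the listed values of $n$ or of $K$.

\begin{table}[ht]
\footnotesize
\[
\begin{array}{llllll}\hline
\text{Row}&T&s&n&K&r\\ \hline
1&\A_6&6&5&\A_4,\ \Sy_4&2,4\\
2&\A_{10}&2&6&\A_8,\ \Sy_8&4,8\\
3&\A_{15}&2&7&\A_{13},\ \Sy_{13}&12,24\\
 &&&8&\A_{13},\ \Sy_{13}&96,192\\
4&\M_{12}&2&5&\M_{11}&5\\
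5&\PSL_2(11)&2&5&11,\ 11{:}5&1,5\\
6&\PSL_2(19)&2&5&19{:}9&3\\
7&\PSL_2(29)&2&5&29{:}7,\ 29{:}14&1,2\\
8&\PSL_2(59)&2&5&59{:}29&1\\
9&\PSL_4(3)&2&6&3^3{:}\PSL_3(3)&9\\
10&\PSU_3(5)&3&7&5^{1+2}_+{:}8&20\\
11&\PSp_4(3)&2&6&3^{1+2}_+{:}\mathrm{Q}_8,\ 3^{1+2}_+{:}2.\A_4&3,9\\
12&\Sp_6(2)&2&6,7,8&\PSU_3(3){:}2&3,21,168\\
13&\Sp_6(2)&2&8&3^{1+2}_+{:}8{:}2,\ 3^{1+2}_+{:}2.\Sy_4,&6,18,\\
 &&&&\PSL_2(8),\ \PSL_2(8){:}3,\ \PSU_4(2){:}2&7,21,720\\
14&\Sp_8(2)&1&6,7,8,9,10&\mathrm{SO}^-_8(2)&3,21,168,1512,15120\\
15&\Omega_7(3)&6&8,9&3^{3+3}{:}\PSL_3(3)&18,162\\
16&\Omega_7(3)&6&9&3^3{:}\PSL_3(3),\ \mathrm{G}_2(3),&6,168,\\
 &&&&\PSL_4(3),\ \PSL_4(3){:}2&240,480\\
17&\Omega_8^+(2)&4&6,7,8,9&\Sp_6(2)&3,21,168,1512\\
18&\Omega_8^+(2)&4&8&\A_9&21\\
19&\Omega_8^+(2)&4&8&\PSU_4(2),\ \PSU_4(2){:}2,&3,6,\\
 &&&&3\times\PSU_4(2),\ (3\times\PSU_4(2)){:}2&9,18\\
 &&&9&\text{the same four groups}&27,54,81,162\\
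20&\Omega_8^+(2)&4&9&2^4{:}15.4,\ 2^6{:}15,\ 2^6{:}15.2,\ 2^6{:}15.4,&1,1,2,4,\\
 &&&&\A_8,\ \Sy_8&21,42\\
21&\Omega_8^+(2)&4&9&2^4{:}\A_5\le K\le2^6{:}\A_8&|K|/960\\
22&\POm_8^+(3)&4&8,9&3^6{:}\PSL_4(3)&18,162\\
23&\POm_8^+(3)&4&9&\Omega_7(3)&168\\
24&\Omega_{10}^-(2)&1&12&2^8{:}\Omega_8^-(2)&483840\\ \hline
\end{array}
\]
\caption{The exceptional factorizations $T=\A_nK$}\label{tab}
\end{table}

\subsection{Some standard facts}

Besides the solvability of the outer automorphism groups of simple groups, we use the following.

\begin{enumerate}[\rm (F1)]
\item For $m\ge9$, a faithful representation of $\A_m$ over a finite field has degree at least $m-2$ \cite[Proposition~5.3.7]{KL}.
\item For $m\ge5$, the Schur multiplier of $\A_m$ has order $6$ if $m\in\{6,7\}$ and order $2$ otherwise. A double transposition lifts to elements of order $4$ in the double cover of $\A_m$. An involution of $\Omega_7(3)$ lifts to involutions of the double cover $\mathrm{Spin}_7(3)$ only if its $(-1)$-eigenspace has dimension $4$. See \cite[Sections~5.2 and~6.2]{GLS}.
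\item A sharply $2$-transitive group has a regular elementary abelian minimal normal subgroup. A sharply $3$-transitive group is $\PGL_2(q)$ or a Zassenhaus group $\M(q)$, acting on $\bbF_q\cup\{\infty\}$. In the second case $q=q_0^2$ is odd, $\PSL_2(q)$ has index $2$ in $\M(q)$, and the stabilizer of $0$ and $\infty$ consists of the maps $x\mapsto ax$ with $a$ a nonzero square and $x\mapsto ax^{q_0}$ with $a$ a nonsquare. For $k\ge4$, the only sharply $k$-transitive groups of degree greater than $k+2$ are $\M_{11}$ and $\M_{12}$. See \cite[Section~7.6]{DM}.
\item An almost simple $2$-transitive group with socle $\PSL_2(q)$, $q\ge7$, acts on the projective line, unless it is $\PSL_2(7)$ of degree $7$, $\PSL_2(9)$ or $\PSiL_2(9)$ of degree $6$, $\PSL_2(11)$ of degree $11$, or $\PGaL_2(8)$ of degree $28$. One with socle $\M_{11}$ is simple with stabilizer $\M_{10}$ or $\PSL_2(11)$, and one with socle $\M_{12}$ is simple with stabilizer $\M_{11}$. No proper subgroup of $\A_{10}$ is $4$-transitive, and no proper subgroup of $\A_{11}$ is $5$-transitive. See \cite[Tables~7.3 and~7.4]{Cameron}.
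\item For $n\ge5$, a proper subgroup of $\A_n$ of index $i\le n+5$ has $i=n$, or else $(n,i)$ is $(5,6)$, $(5,10)$ or $(6,10)$ \cite[Theorem~5.2A]{DM}.
\item If a perfect group $P$ acts on a group $A$ and centralizes every factor of a $P$-invariant normal series of $A$, then it centralizes $A$. (By the three subgroups lemma, $[A,P,P]=1$ implies $[A,P]=1$; now use induction.)
\end{enumerate}

\section{The normal closure}\label{sec:closure}

From now on $\Ga$, $G$, $H$, $\alpha$, $N$ and $M$ are as in Theorem~\ref{th:main}. The group $N$ is perfect and vertex-transitive, and $N_\alpha\ne1$ because $N>H$. Fix $\beta\in\Ga(\alpha)$ and, by Lemma~\ref{lem:local}(a), an element $g\in N$ interchanging $\alpha$ and $\beta$. Put
\[
X=G/M,\quad T=\Soc(X),\quad Y=HM/M,\quad K=N_\alpha M/M,\quad R=N\cap M.
\]
The aim of this section is the following.

\begin{proposition}\label{prop}
The group $X$ is almost simple, $R=\Z(N)$ and $N/R\cong T$. Moreover, $T=YK$, where $Y$ and $K$ are proper subgroups and $|Y\cap K|=|R|$.
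\end{proposition}

Since $H$ is transitive and has no subgroup of index $2$, the group $M$ has more than two orbits, and Theorem~\ref{th:Praeger}(a) applies. Thus $M$ is semiregular, and
\begin{equation}\label{eq:M}
\text{$|M|$ is a proper divisor of $|H|=n!/2$.}
\end{equation}
In particular $Y\cong H$. By the maximality of $M$, the group $X$ is quasiprimitive on the vertices of $\Ga_M$, and $Y$ is transitive on them.

\begin{lemma}\label{lem:AS}
The group $X$ is almost simple, $N/R\cong T=YK$, and $|Y\cap K|=|R|$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:Xia}(b). Diagonal type is excluded by Theorem~\ref{th:Praeger}(b). In the product action on $36$ points, any point is mapped to any other by an element of order $3$ in $\A_6\times\A_6$. Lemma~\ref{lem:local}(c) would then make $\Ga_M$ complete and $X$ $2$-transitive, which $\Sy_6\wr\Sy_2$ is not. So $X$ is almost simple and $Y\le T$. The normal closure $NM/M$ of $Y$ is therefore $T$.

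As $H$ is regular, $N=HN_\alpha$ and $|N|=|H||N_\alpha|$. Hence $T=YK$ and $|R||T|=|Y||K|=|Y\cap K||T|$.
\end{proof}

Since $G_\alpha\cap M=1$, we may regard $G_\alpha$ as a subgroup of $X\le\Aut(T)$, and we then identify $N_\alpha$ with $K$. By \eqref{eq:M} we have $|Y\cap K|<|Y|$, so $K\ne T$. Let $O=\Op_2(R)$.

\begin{lemma}\label{lem:odd}
The group $R/O$ has odd order and is central in $N/O$.
\end{lemma}

\begin{proof}
Let $W$ be a chief factor of $G$ within $R$ which is not a $2$-group. We claim that $H$ centralizes $W$.

Suppose that $W$ is a product of $d$ nonabelian simple groups. Then $2^d$ divides $n!$, so $d<n$ and $H$ normalizes each factor. Being perfect, $H$ induces inner automorphisms on each factor, and it does so trivially because $|W|<|H|$.

Suppose that $|W|=p^d$ with $p$ an odd prime. Then $p^d$ divides $n!$, so $d<n/2$. If $n\ge9$, the claim follows from (F1). If $n\le8$, then $d\le2$, and the claim holds because $\SL_2(p)$ has only one involution.

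Since $\Cen_G(W)\trianglelefteq G$, the whole of $N$ centralizes $W$. In particular $R$ does, so $W$ is abelian. Thus $R$ is solvable. The Fitting subgroup $F$ of $R/O$ has odd order, so $N$ centralizes it by (F6). As $F$ contains its centralizer in $R/O$, we obtain $F=R/O$.
\end{proof}

\begin{lemma}\label{lem:TneY}
$T\ne Y$.
\end{lemma}

\begin{proof}
Suppose that $T=Y$, so that $N=R{:}H$. By Lemma~\ref{lem:odd}, the perfect group $N/O$ is isomorphic to $R/O\times H$. Hence $R=O$, and $N_\alpha$, which has order $|R|$, is a $2$-group. By Lemma~\ref{lem:local}(a,b) it induces a regular group on $\Ga(\alpha)$. So $N_{\alpha\beta}$ is the kernel of this action, and is normal in $G_\alpha$. It is also normalized by $g$, and is therefore trivial.

Lemma~\ref{lem:local}(b) now shows that the nonidentity elements of $K\le\A_n$ are involutions which are conjugate in $\Aut(\A_n)$. They all fix the same number $f<n$ of points; for $n=6$, note that $\A_6$ has only one class of involutions. The number of orbits of $K$ on the $n$ points is then
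\[
\frac{n+(|K|-1)f}{|K|}=f+\frac{n-f}{|K|}.
\]
Hence $|R|=|K|\le n$. So $H$ acts on the set $R\setminus\{1\}$ of fewer than $n$ elements, necessarily trivially. Thus $N=R\times H$. As $N$ is perfect and $R$ is a $2$-group, $N=H$, contrary to the hypothesis that $H$ is not normal in $G$.
\end{proof}

Theorem~\ref{th:Xia}(a) therefore applies to $T=YK$. The next lemma completes the proof of Proposition~\ref{prop}.

\begin{lemma}\label{lem:central}
$R=\Z(N)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:odd} and (F6), it suffices to show that $N$ centralizes every chief factor $W$ of $G$ within $O$. Suppose that it does not, and let $|W|=2^d$. The normal $2$-subgroup $O$ centralizes $W$, so the quasisimple group $N/O$ acts nontrivially on $W$. Also $H$ acts faithfully, since its conjugates generate $N$. As $5$ does not divide $|\GL_3(2)|$, we have $d\ge4$. Since $2^d$ divides $|H|$ and $|H|_2\le2^{n-2}$, it follows that $n\ge8$ and $d\le n-2$.

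If $T$ is alternating, then its degree is at least $n+1\ge9$. The centre of $N/O$ has odd order, so $N/O\cong T$ by (F2), and (F1) gives $d\ge n-1$, a contradiction.

So $T$ occurs in Rows 4--24 of Table~\ref{tab}, and $n\in\{8,9,10,12\}$. For $n=9,10,12$ we have $|H|_2=2^6,2^7,2^9$ respectively, so $d<n-2$, against (F1). For $n=8$, no value of $r=|R|$ in these rows is divisible by $32$, so $d=4$. But then $T$ is a section of $\GL_4(2)\cong\A_8$, which is impossible as $T>Y$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

It remains to prove that $R=1$ and that one of (a)--(c) holds. Indeed, if $R=1$ then $N\cong T$ and $M\le\Cen_G(N)$, with equality because $\Cen_X(T)=1$. The assertions about $\Ga_M$ were obtained in Section~\ref{sec:closure}. Whenever $R=1$, we identify $N$ with $T$.

By Proposition~\ref{prop}, $N$ is a perfect central extension of $T$, and so
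\begin{equation}\label{eq:mult}
\text{$|Y\cap K|=|R|$ divides the order of the Schur multiplier of $T$.}
\end{equation}
Both $H$ and $N_\alpha$ meet $R$ trivially. If $|R|$ is even, we may factor out a subgroup of index $2$ in $R$, and we find that
\begin{equation}\label{eq:lift}
\text{all involutions of $Y$ and of $K$ lift to involutions in a double cover of $T$.}
\end{equation}

\subsection{Non-alternating groups}

Suppose that $T$ occurs in Rows 4--24 of Table~\ref{tab}. By \eqref{eq:mult}, $r$ divides $s$. This leaves three possibilities:
\begin{enumerate}[\rm (i)]
\item $T=\Omega_7(3)$, $n=9$ and $|R|=6$;
\item $T=\PSL_2(p)$ with $p\in\{11,29,59\}$, $n=5$, and $K$ has a normal subgroup of order $p$;
\item $T=\Omega_8^+(2)$, and either $K$ is one of $2^4{:}15.4$, $2^6{:}15$, $2^6{:}15.2$, $2^6{:}15.4$, or $K\le2^6{:}\A_8$ has a subgroup $2^4{:}\A_5$ of index at most $4$.
\end{enumerate}

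\begin{lemma}
Case {\rm(i)} does not occur.
\end{lemma}

\begin{proof}
Take an elementary abelian subgroup of order $16$ in $Y\cong\A_9$, and diagonalize it on $\bbF_3^7$. By \eqref{eq:lift} and (F2), each of its $15$ involutions has four entries $-1$, making $60$ in all. But each of the seven diagonal positions holds $-1$ for at most $8$ elements of the group, and $56<60$.
\end{proof}

\begin{lemma}
In case {\rm(ii)}, $R=1$ and part {\rm(c)} of Theorem~$\ref{th:main}$ holds.
\end{lemma}

\begin{proof}
The only involution of $\SL_2(p)$ is central, so $R=1$ by \eqref{eq:lift}. Represent $U=\Op_p(N_\alpha)$ by the upper unitriangular matrices. By Lemma~\ref{lem:local}(a), $g$ does not normalize $U$, so a matrix representing $g$ has nonzero lower left entry. The trace of $gu$ therefore takes every value as $u$ runs over $U$. Choose $u$ so that the trace is $-1$. Then $gu$ has order $3$ and maps $\alpha$ to its neighbour $\beta^u$. By Lemma~\ref{lem:local}(c), $\Ga=\K_{60}$.

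Now $N_\alpha$ is transitive on $59$ neighbours, so $p=59$. Also $G$ is $3$-transitive on $60$ vertices, so $M=1$ and $|G|\ge60\cdot59\cdot58$. Hence $G=\PGL_2(59)$ and $G_\alpha=\AGL_1(59)$.
\end{proof}

\begin{lemma}
Case {\rm(iii)} does not occur.
\end{lemma}

\begin{proof}
The group $K$ normalizes a nontrivial $2$-subgroup of $T$. By the Borel--Tits theorem \cite[Theorem~3.1.3]{GLS}, it lies in a maximal parabolic subgroup $P$, and $P\cong2^6{:}\A_8$ since $5$ divides $|K|$. After applying a triality automorphism, we may assume that $P$ is the stabilizer of a nonzero singular vector $z$ of the natural module. Let $\kappa$ be the quadratic form and $(\ ,\ )$ its bilinear form. The group $Q=\Op_2(P)$ consists of the maps
\[
\rho_u\colon x\mapsto x+(x,z)u+(x,u)z+\kappa(u)(x,z)z\qquad(u\in z^\perp).
\]
This identifies $Q$, as a $P$-module, with the orthogonal $6$-space $z^\perp/\langle z\rangle$ of plus type. The nonzero singular vectors of this space correspond to the long root elements in $Q$.

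For each group $K$ in (iii), choose an element $c\in K$ of order $5$ normalizing the displayed subgroup $E=2^4$ or $2^6$. Put $U=[Q,c]$. Then $Q=U\perp\Cen_Q(c)$, where $U$ is a $4$-space of minus type on which $c$ is irreducible, and the $2$-space $\Cen_Q(c)$ has no nonzero singular vector. An element of order $5$ in $P/Q\cong\GL_4(2)$ is irreducible on $\bbF_2^4$, and so normalizes no nontrivial $2$-subgroup of $P/Q$. Hence $E\le Q$, and $|E|\ge16$ forces $U\le E$.

The elements of order $5$ in $K$ now generate $U{:}5$ if $K$ is one of the four solvable groups. In the remaining case they lie in the subgroup $U{:}\A_5$, since its index is less than $5$, and they generate it. Either way $U$ is characteristic in $K$, and hence normal in $G_\alpha$.

Suppose that $U$ acts nontrivially on $\Ga(\alpha)$. It then acts faithfully, as $c$ is irreducible on $U$. By Lemma~\ref{lem:local}(b), its $15$ involutions are conjugate in $\Aut(T)$. This is impossible: exactly five of them are long root elements, and $\Aut(T)$ preserves the class of long root elements.

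So $U\le N_\beta=N_\alpha^g$. Letting $N$ act on the natural module through $T$, we see that $U$ fixes $z^g$. The formula for $\rho_u$ shows that a vector fixed by $U$ lies in $z^\perp$, and that its image in $z^\perp/\langle z\rangle$ lies in $U^\perp=\Cen_Q(c)$. Thus $z$ is the only nonzero singular vector fixed by $U$, and $z^g=z$. Then $N=\langle N_\alpha,g\rangle$ fixes $z$, a contradiction.
\end{proof}

\subsection{Alternating groups}

We are left with cases (a.1) and (a.2) of Theorem~\ref{th:Xia} and with Rows 1--3 of Table~\ref{tab}. Rows 2 and 3 violate \eqref{eq:mult}.

\begin{lemma}\label{lem:R1}
$R=1$.
\end{lemma}

\begin{proof}
Suppose that $3$ divides $|R|$. Then $T=\A_6$ or $\A_7$, and $27=|N|_3=|H|_3|N_\alpha|_3$. So $H$ or $N_\alpha$ has a subgroup of order $9$, which together with $\Op_3(R)$ generates an abelian Sylow $3$-subgroup of $N$. By transfer, $|N'\cap\Z(N)|$ is prime to $3$, a contradiction.

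By \eqref{eq:lift} and (F2), it now suffices to find a double transposition in $Y$ or in $K$. This is clear in case (a.2) and in Row~1. In case (a.1), if $n\le6$ then $n+k\le9$ by the last assertion of (F4). Hence by (F5), $Y$ has a single nontrivial orbit, on which it acts either as $\A_n$ of degree $n$ or as $\PSL_2(5)$ of degree $6$. Both groups contain double transpositions.
\end{proof}

Thus $N=T$ and $|N:K|=n!/2$. This excludes Row~1. In case (a.2) we get $m=n!/2$, and $N=\A_m$ acts naturally on the $m$ vertices, so part~(c) of Theorem~\ref{th:main} holds. In case (a.1) we get $|K|=(n+k)!/n!$, so $K$ is sharply $k$-transitive. If $k=1$, this is part~(a).

Assume from now on that $k\ge2$. Then $K\trianglelefteq G_\alpha\le\Aut(N)=\Sy_{n+k}$. Let $S=\Soc(K)$. By (F3), $S$ is a regular abelian Sylow subgroup of $K$ if $k=2$, and is a $2$-transitive simple subgroup of index at most $2$ if $k\ge3$. In both cases $S$ is minimal normal in $K$, contains its centralizer in $\Sy_{n+k}$, and is the only subgroup of $K$ of its order. Lemma~\ref{lem:local}(a) gives
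\begin{equation}\label{eq:S}
S^g\ne S.
\end{equation}

\begin{lemma}\label{lem:faithful}
The group $G_\alpha$ is faithful on $\Ga(\alpha)$. If $k=2$, then part {\rm(b)} of Theorem~$\ref{th:main}$ holds.
\end{lemma}

\begin{proof}
Every nontrivial normal subgroup of $G_\alpha$ contains $S$. So if the action were unfaithful, then $S\le N_\beta=K^g$, and hence $S=S^g$, contrary to \eqref{eq:S}.

Let $k=2$. By Lemma~\ref{lem:local}(b), $S$ is regular on $\Ga(\alpha)$, so $\val(\Ga)=|S|=n+2$, a prime power. The sharply $2$-transitive group $K$ is transitive on $S\setminus\{1\}$ by conjugation. It is therefore $2$-transitive on $\Ga(\alpha)$, and $\Ga$ is $(N,2)$-arc-transitive.
\end{proof}

\begin{lemma}\label{lem:k3}
The case $k\ge3$ does not occur.
\end{lemma}

\begin{proof}
Suppose that $k\ge3$, and put $L=N_{\alpha\beta}$. The element $g$ normalizes $L$, and $g^2\in L$ while $g\notin L$. So $|\Nor_N(L):L|$ is even.

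The group $G_\alpha$ is almost simple with socle $S$, and is faithful and $2$-transitive on $\Ga(\alpha)$. If $k=3$, then $S=\PSL_2(q)$ with $q=n+2\ge7$. Moreover, $G_\alpha$ is then $3$-transitive on the projective line, so it is none of $\PSL_2(7)$, $\PSL_2(9)$, $\PSiL_2(9)$ and $\PSL_2(11)$. By (F3) and (F4), either $k=3$, $q\ne9$ and $L$ is the stabilizer in $K$ of a projective point, or $(K,L)$ is in the following list.
\[
\begin{array}{lllll}\hline
N&K&L&\Nor_{\Sy_{n+k}}(L)&|\Nor_N(L):L|\\ \hline
\A_9&\PSL_2(8)&\mathrm{D}_{18}&9{:}6&3\\
\A_{10}&\M(9)&3^2{:}\mathrm{Q}_8&\AGL_2(3)&3\\
\A_{11}&\M_{11}&\M_{10}&\PGaL_2(9)&1\\
\A_{11}&\M_{11}&\PSL_2(11)&L&1\\
\A_{12}&\M_{12}&\M_{11}&L&1\\ \hline
\end{array}
\]
Here we have used that $\PGL_2(9)$ contains an $8$-cycle, and so does not lie in $\A_{10}$. The normalizers are easily checked. In the first two lines $L$ has a characteristic subgroup $9$ or $3^2$ which is regular on the nine points moved, so the normalizer lies in its holomorph. In the last three, $L$ has trivial centralizer, so the normalizer embeds in $\Aut(L)$; note that $\PGL_2(11)$ has no subgroup of index $11$. Finally, $\AGL_2(3)$ and $\PGaL_2(9)$ contain $8$-cycles, which are odd. In every line $|\Nor_N(L):L|$ is odd, a contradiction.

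So $k=3$, $q\ne9$, and we may take $L=K_\infty$. Then $g$ fixes $\infty$, the unique fixed point of $L$, and normalizes the translation group of $\bbF_q$, which is a normal Sylow subgroup of $L$. Multiplying $g$ by a translation, we may assume that it fixes $0$. It is then an additive map of $\bbF_q$ normalizing $D=K_{\infty,0}$. Let $C\le D$ be the cyclic group of multiplications by nonzero squares.

If $C^g\ne C$, then $D$ is not cyclic, so $K=\M(q)$ with $q=q_0^2$ odd. The distinct cyclic subgroups $C$ and $C^g$ have index $2$ in $D$, so $C\cap C^g$ has order $(q-1)/4$ and is central in $D$. By (F3), a multiplication $x\mapsto ax$ is central in $D$ only if $a\in\bbF_{q_0}$. Hence $(q_0^2-1)/4\le q_0-1$, which gives $q=9$, a contradiction.

Therefore $g$ normalizes $C$. Every element of $\bbF_q$ is a sum of two squares, so $g$ normalizes the field of all multiplications. Thus $g\in\GaL_1(q)\le\PGaL_2(q)$, and $g$ normalizes $S=\PSL_2(q)$. This contradicts \eqref{eq:S}.
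\end{proof}

This completes the proof of Theorem~\ref{th:main}, and with it that of Theorem~\ref{th:PXY}.

\end{document}
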